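\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\qedsymbol}{$\boxtimes$}
\def\bbR{{\mathbb R}}
\def\bbC{{\mathbb C}}
\def\cH{{\mathcal H}}
\def\cO{{\mathcal O}}
\def\cS{{\mathcal S}}
\def\eps{\varepsilon}

\begin{document}

\title[Blinking eigenvalues without a boundary layer]{Blinking Steklov
eigenvalues in a blunted cusp: a proof without a boundary layer}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the Steklov problem in a domain of $\bbR^n$, $n\ge2$, whose
quadratic cusp is cut off at the distance $\eps$ from the tip. Nazarov and
Taskinen showed that every point above the threshold of the continuous
spectrum of the limit problem lies within $O(\eps|\ln\eps|^{-1/2})$ of an
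eigenvalue, when $\eps$ runs through a geometric sequence determined by a
scattering coefficient. We give a short, self-contained proof of this theorem,
including the existence of the scattering coefficient. One energy estimate and
one ordinary differential equation replace the correction terms, the boundary
layer and the Fredholm theory in weighted spaces. The same argument gives the
theorem on stable eigenvalues.
\end{abstract}

\maketitle

\section{Introduction.}
\subsection{Formulation of the problems.}

Let $\Omega\subset\bbR^n$, $n\ge2$, be a bounded domain which is Lipschitz away
from the origin $\cO$ and is given near $\cO$ by the quadratic cusp
\[
\Pi^d=\{x=(y,z)\in\bbR^{n-1}\times\bbR \,:\, 0<z<d,\ z^{-2}y\in\omega\}.
\]
Here $\omega\subset\bbR^{n-1}$ is a bounded Lipschitz domain of volume $|\omega|$
and boundary area $|\partial\omega|$; if $n=2$, it is an interval and
$|\partial\omega|=2$. We take $d<1$ so small that the blunted domains
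$\Omega^\eps=\Omega\smallsetminus\overline{\Pi^\eps}$, $0<\eps\le d$, are
Lipschitz, and denote their flat ends by $\omega^\eps$. The Steklov--Dirichlet
problem
\begin{equation}\label{SD}
\Delta u=0\ \text{in }\Omega^\eps,\qquad
\partial_\nu u=\lambda^\eps u\ \text{on }
\partial\Omega^\eps\smallsetminus\overline{\omega^\eps},\qquad
u=0\ \text{on }\omega^\eps
\end{equation}
has a discrete spectrum $\sigma^\eps$, which consists of eigenvalues
$0<\lambda_1^\eps\le\lambda_2^\eps\le\ldots\to+\infty$. By contrast, the limit
problem
\begin{equation}\label{S}
\Delta u=0\ \text{in }\Omega,\qquad
\partial_\nu u=\lambda u\ \text{on }\partial\Omega\smallsetminus\cO
\end{equation}
is known \cite{NT08} to have the continuous spectrum
$[\lambda_\dagger,+\infty)$, where
\[
\lambda_\dagger=\kappa^2\frac{|\omega|}{|\partial\omega|},\qquad
\kappa=n-\frac32 .
\]
Throughout the paper we fix $\lambda>\lambda_\dagger$ and put
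\begin{equation}\label{tau}
\tau=\Big(\lambda\frac{|\partial\omega|}{|\omega|}-\kappa^2\Big)^{1/2}>0,
\qquad
a(u,v)=(\nabla u,\nabla v)_\Omega-\lambda(u,v)_{\partial\Omega},
\end{equation}
where $(\ ,\ )_\Upsilon$ is the scalar product of $L^2(\Upsilon)$.

Let $\cH$ be the Hilbert space of the functions
$u\in H^1_{\rm loc}(\overline\Omega\smallsetminus\cO)$ with finite energy
\[
\|u;\cH\|^2=\|\nabla u;L^2(\Omega)\|^2+\|u;L^2(\partial\Omega)\|^2 .
\]
Its subspace $\cH^\eps$ consists of the functions vanishing in $\Pi^\eps$; this
is the energy space of \eqref{SD}. By a \emph{solution} of \eqref{S} we mean a
function $u\in H^1_{\rm loc}(\overline\Omega\smallsetminus\cO)$ such that
$a(u,v)=0$ for all $v\in\cH^\eps$ and all $\eps$. Solutions belonging to $\cH$
are called \emph{trapped modes}. A number $s\in\bbC$ is a \emph{scattering
coefficient}, if there is a complex-valued solution $Z$ such that
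\begin{equation}\label{Z}
Z-\big(z^{-\kappa-i\tau}+s\,z^{-\kappa+i\tau}\big)
\quad\text{has finite energy in }\Pi^d .
\end{equation}
We shall prove in Theorem \ref{scat} that $s$ exists, is unique and has the form
$e^{i\Theta}$, $\Theta\in[0,2\pi)$.

The main theorem of Nazarov and Taskinen \cite[Thm.\,4.3]{NT18} says that
$\lambda$ is a ``blinking eigenvalue'': if $\eps_k$ is defined by the phase
condition\footnote{This is the condition (4.5) of \cite{NT18}; we use the
numbering of the arXiv version. In its explicit form (4.6) there, the factor
$2\tau_0^{-1}$ should be read as $(2\tau_0)^{-1}$.}
\begin{equation}\label{phase}
-2\tau\ln\eps_k=\Theta+(2k+1)\pi,\qquad k=1,2,\ldots,
\end{equation}
then, with a constant $C$ independent of $k$,
\begin{equation}\label{main}
\operatorname{dist}(\lambda,\sigma^{\eps_k})\le C\,\eps_k|\ln\eps_k|^{-1/2}.
\end{equation}
They also proved \cite[Thm.\,4.2]{NT18} that a non-zero trapped mode produces
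``stable eigenvalues'', which approach $\lambda$ faster than any power of
$\eps$. Our purpose is to give a simpler proof of these results, see Theorems
\ref{blink} and \ref{stable}.

\subsection{Earlier work and the present proof.}

The proof in \cite{NT18} starts from a theorem, quoted from earlier work, on the
asymptotics of solutions in weighted Sobolev spaces. The solution $Z$ is then
found by computing the indices of two Fredholm operators. Its expansion contains
a correction term, given by a Neumann problem in $\omega$. The trace of this
term on $\omega^\eps$ is removed by a boundary layer, given by a mixed problem
in a half-cylinder, and the discrepancies are estimated with the help of second
derivatives of the layer. The same theory of weighted spaces underlies the study
of the Robin problem in \cite{NPT}. For radiation conditions in a cusp see
\cite{NT11}, and for other spectral problems in blunted cusps see
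\cite{N09,N19}.

We use none of these constructions. The proof rests on two observations. First,
a solution differs from its leading term by $O(\eps)$ in the energy norm of the
piece $\{\eps<z<e\eps\}$ of the cusp. The whole difference can therefore be
removed by a cut-off function, and \eqref{main} follows in a few lines (Section
\ref{sec4}). Second, this $O(\eps)$-bound can be read off from the integral
identity by testing it with the mean-free part of the solution and with
functions of $z$ alone (Lemma \ref{key}). The bound is uniform for truncated
cusps, so that it also yields the existence of $Z$ by compactness. Apart from
the spectral theorem, the Fredholm alternative and the analyticity of harmonic
functions, we need only the standard inequalities and compact embeddings for
$H^1$ in Lipschitz domains. In particular, the smoothness of the boundary
assumed in \cite{NT18} plays no role.

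The individual tools are not new. Straightening a cusp and comparing the problem
with a one-dimensional one is a usual method, see \cite{KP,PSV} for the Robin
problem and \cite{MP} for the Steklov problem in a truncated planar cusp. Lemma
\ref{key} combines a Caccioppoli inequality with variation of constants, as in
Levinson's theorem \cite[Ch.\,3]{CL}. The projector in Section \ref{sec3.2} is
the classical device of removing a kernel by a compact perturbation. The phase
condition, the use of Green's formula for the scattering coefficient, and the
passage from a test function to an eigenvalue by the lemma of Vishik and
Lyusternik \cite{VL} are taken from \cite{NT18}.

\section{Known facts.}
\subsection{Straightening the cusp.}

Functions are real-valued unless otherwise stated. Positive constants $c$ and
$C$, and those implied by $O(\cdot)$, depend only on $\Omega$ and $\lambda$, and
in Sections \ref{sec4} and \ref{sec5} also on the chosen solution. In the cusp
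we set
\[
\eta=z^{-2}y\in\omega,\qquad t=-\ln z>t_0:=-\ln d,\qquad
u(x)=z^{-\kappa}U(\eta,t).
\]
A capital letter $U,V,\ldots$ always denotes this transform of the function
$u,v,\ldots$. We have
\[
\nabla_yu=z^{-\kappa-2}\nabla_\eta U,\qquad
\partial_zu=-z^{-\kappa-1}DU,\qquad
D:=\partial_t+\kappa+2\eta\cdot\nabla_\eta .
\]
The volume element is $z^{2\kappa+2}d\eta\,dt$ and the area element of the
lateral surface is $z^{2\kappa}J\,ds_\eta\,dt$, where
\[
J=\big(1+4e^{-2t}(\eta\cdot\nu')^2\big)^{1/2}=1+O(e^{-2t})
\]
and $\nu'$ is the unit normal of $\partial\omega$. Hence, the cusp contributes
$\int a_t(U,V)\,dt$ to $a(u,v)$, with
\[
a_t(U,V)=e^{2t}(\nabla_\eta U,\nabla_\eta V)_\omega+(DU,DV)_\omega
-\lambda(JU,V)_{\partial\omega}.
\]
Replacing $\lambda$ by $-1$ in $a_t(U,U)$ gives the density of the energy. By
the trace and Friedrichs inequalities in $\omega$, this density is equivalent,
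uniformly in $t>t_0$, to
\[
N_U(t)^2=\int_\omega\big(e^{2t}|\nabla_\eta U|^2+|\partial_tU|^2+U^2\big)\,d\eta ,
\]
and $|a_t(U,V)|\le CN_U(t)N_V(t)$. We measure functions on unit intervals by
\[
\|U\|_r=\Big(\int_r^{r+1}N_U(t)^2\,dt\Big)^{1/2},\qquad r\ge t_0 .
\]

Let $\overline U(t)$ be the mean value of $U(\cdot,t)$ over $\omega$. For
$G=U-\overline U$ we have $N_U^2=N_{\overline U}^2+N_G^2$, and the Poincar\'e
and trace inequalities give
\begin{equation}\label{P}
\|G;H^1(\omega)\|+\|G;L^2(\partial\omega)\|
\le C\|\nabla_\eta G;L^2(\omega)\|\le Ce^{-t}N_G(t).
\end{equation}
The factor $e^{-t}=z$ is the small parameter in all that follows.

\subsection{Waves and Green's formula.}

A \emph{wave} is a function $\Psi(t)=\operatorname{Re}(be^{i\tau t})$,
$b\in\bbC$. Since $\tau^2\Psi^2+(\Psi')^2=\tau^2|b|^2$, we have
\begin{equation}\label{wave}
c|b|\le\|\Psi\|_r\le C|b|\qquad\text{for all } r\ge t_0 .
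\end{equation}

Let $\rho_r$ be the cut-off function on $\Omega$ which equals $1$ outside the
cusp and for $t\le r$, equals $r+1-t$ for $r<t<r+1$, and vanishes for
$t\ge r+1$. As $D(\rho_rU)=\rho_rDU+\rho_r'U$, any
$u,v\in H^1_{\rm loc}(\overline\Omega\smallsetminus\cO)$ satisfy
\begin{equation}\label{Green}
a(\rho_ru,v)-a(u,\rho_rv)=Q_r(U,V):=
\int_r^{r+1}\big((DU,V)_\omega-(U,DV)_\omega\big)\,dt .
\end{equation}
Clearly $|Q_r(U,V)|\le C\|U\|_r\|V\|_r$. For two waves,
$Q_r(\Psi_1,\Psi_2)=|\omega|(\Psi_1'\Psi_2-\Psi_1\Psi_2')$ is a constant, which
vanishes only if the waves are linearly dependent.

\section{Wave processes in the cusp.}\label{sec3}
\subsection{Asymptotics of the solutions.}

The following lemma treats the full cusp and the truncated one at the same time.

\begin{lemma}\label{key}
Let $t_0+2\le T\le+\infty$, and let $U$ be a function on $\omega\times(t_0,T)$
for which the numbers
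\[
M_r=\sup\{\|U\|_q\,:\,r\le q\le T-1\},\qquad t_0\le r\le T-1,
\]
are finite. Assume that
\begin{equation}\label{weak}
\int_{t_0}^Ta_t(U,V)\,dt=0
\end{equation}
for all $V\in H_{}^1(\omega\times(t_0,T))$ with bounded support which vanish at
$t=t_0$ and, if $T<\infty$, at $t=T$. If $T<\infty$, assume also that
$U(\cdot,T)$ is constant. Then there is a wave $\Psi$ such that
\begin{equation}\label{est}
\|U-\Psi\|_r\le Ce^{-r}M_{r-1},\qquad t_0+1\le r\le T-1,
\end{equation}
where $C$ does not depend on $U$, $T$ or $r$.
\end{lemma}

\begin{proof}
Write $U=f+G$ with $f=\overline U$.

$1^\circ$. \emph{The mean-free part.} Let $\phi(t)$ be the piecewise linear
function which is $1$ on $[r,r+1]$ and $0$ outside $(r-1,r+2)$. We may take
$V=\phi^2G$ in \eqref{weak}, because $G(\cdot,T)=0$ if $T<\infty$. This gives
\begin{align*}
&\int_{t_0}^T\phi^2\big(e^{2t}\|\nabla_\eta G;L^2(\omega)\|^2
+\|DG;L^2(\omega)\|^2\big)\,dt\\
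&\qquad=\int_{t_0}^T\big(\lambda\phi^2(JU,G)_{\partial\omega}
-2\phi\phi'(DU,G)_\omega-\phi^2(Df,DG)_\omega\big)\,dt .
\end{align*}
By \eqref{P}, the integrand on the left is at least $c\phi^2N_G^2$. On the
right, $(Df,DG)_\omega=(Df,2\eta\cdot\nabla_\eta G)_\omega$, since $Df$ does not
depend on $\eta$, while $G$ and $\partial_tG$ have mean zero. Thus \eqref{P}
bounds each of the three terms by $Ce^{-t}\phi N_GN_U$. The Cauchy--Schwarz
inequality yields
\begin{equation}\label{G}
\|G\|_r\le\|\phi N_G;L^2(t_0,T)\|\le Ce^{-r}M_{r-1}.
\end{equation}

$2^\circ$. \emph{The mean value.} Put $h=\overline{DU}-\kappa f$. Taking in
\eqref{weak} functions $V$ of $t$ alone, we find that $h+\kappa f$ is locally
absolutely continuous and
\[
(h+\kappa f)'=\kappa(h+\kappa f)-\frac{\lambda}{|\omega|}(JU,1)_{\partial\omega}.
\]
By \eqref{P} and \eqref{tau}, the last term equals
$-(\kappa^2+\tau^2)f+O(e^{-t}N_U)$. Moreover,
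$h-f'=2\,\overline{\eta\cdot\nabla_\eta G}$. Consequently,
\begin{equation}\label{ode}
f'=h+O(e^{-t}N_U),\qquad h'=-\tau^2f+O(e^{-t}N_U).
\end{equation}
The complex amplitude $A(t)=e^{-i\tau t}(f-ih/\tau)$ therefore satisfies
$|A'|\le Ce^{-t}N_U$. It has a limit $b$ as $t\to T$, and
\[
|A(t)-b|\le C\int_r^Te^{-q}N_U(q)\,dq\le Ce^{-r}M_{r-1},\qquad r\le t<T .
\]
The wave $\Psi=\operatorname{Re}(be^{i\tau t})$ satisfies
$b=e^{-i\tau t}(\Psi-i\Psi'/\tau)$, so that
$|f-\Psi|+|h-\Psi'|\le Ce^{-r}M_{r-1}$ on $(r,T)$. Together with the first
relation in \eqref{ode}, this gives $\|f-\Psi\|_r\le Ce^{-r}M_{r-1}$. It remains
to add \eqref{G}.
\end{proof}

We call a solution $u$ of \eqref{S} \emph{tempered}, if $\sup_r\|U\|_r<\infty$.
Lemma \ref{key} with $T=\infty$ provides such a solution with a wave $\Psi$,
which is unique by \eqref{wave}; we call it \emph{the wave of} $u$. By
\eqref{est}, the function $U-\Psi$ has finite energy. Hence, trapped modes are
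exactly the tempered solutions whose wave is zero.

\subsection{The scattering coefficient.}\label{sec3.2}

\begin{theorem}\label{scat}
There are a number $\Theta\in[0,2\pi)$ and a tempered solution $u^\flat$ of
\eqref{S} with the wave $\Psi^\flat(t)=\cos(\tau t-\Theta/2)$. The number
$s=e^{i\Theta}$ is a scattering coefficient, and there is no other.
\end{theorem}

\begin{proof}
Let $K=\Omega^d$, and let $P$ be the orthogonal projector of $L^2(K)$ onto the
closure of the space of the restrictions of trapped modes. The only role of $P$
is to keep the solution constructed below from being trapped.

$1^\circ$. \emph{Truncated solutions.} For $T\ge t_0+2$ and $\eps=e^{-T}$ there
is a non-zero $u_T\in H^1(\Omega^\eps)$ which is constant on $\omega^\eps$ and
satisfies
\begin{equation}\label{trunc}
a(u_T,v)+(Pu_T,v)_K=0\qquad\forall\,v\in\cH^\eps .
\end{equation}
Indeed, this form is a compact perturbation of the scalar product of $\cH^\eps$.
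By the Fredholm alternative, \eqref{trunc} has either a non-zero solution in
$\cH^\eps$ or a solution in $1+\cH^\eps$.

$2^\circ$. \emph{A uniform bound.} Lemma \ref{key} applies to $U_T$. Let
$\Psi_T$ be the resulting wave and $M=\sup_{t_0\le r\le T-1}\|U_T\|_r$. For
$t_0+1\le q\le r\le T-1$ we use \eqref{est}, \eqref{wave} and again \eqref{est}
to get
\[
\|U_T\|_r\le C\|\Psi_T\|_q+Ce^{-q}M\le C_0\|U_T\|_q+C_0e^{-q}M .
\]
We fix $q$ such that $C_0e^{-q}\le1/2$ and put $\delta=e^{-q-1}$. The norms
$\|U_T\|_r$ with $r\le q$ do not exceed $C\|u_T;H^1(\Omega^\delta)\|$. Thus
\[
M\le C\|u_T;H^1(\Omega^\delta)\|\qquad\text{for all }T\ge q+2 .
\]
In particular the last norm is not zero, and we normalize it to be $1$.

$3^\circ$. \emph{The limit.} Along a sequence $T\to\infty$, the functions $u_T$
converge weakly in every $H^1(\Omega^\eps)$ to a function $u$. It satisfies
$\sup_r\|U\|_r<\infty$ and the identity \eqref{trunc} for all $\eps$. Suppose
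that $u=0$. Then $u_T\to0$ strongly in $L^2(\Omega^\eps)$ and in
$L^2(\partial\Omega^\eps)$ for every $\eps$. Taking $v=\rho u_T$ with
$\rho=\rho_{q+1}$ in \eqref{trunc}, we obtain
\[
(\rho\nabla u_T,\nabla u_T)_\Omega=\lambda(u_T,\rho u_T)_{\partial\Omega}
-(\nabla u_T,u_T\nabla\rho)_\Omega-(Pu_T,u_T)_K\to0 .
\]
As $\rho=1$ on $\Omega^\delta$, this contradicts the normalization. Hence
$u\ne0$.

If $v$ is a trapped mode, then $a(\rho_ru,v)=0$ and $\|V\|_r\to0$, so that by
\eqref{Green}
\[
(Pu,v)_K=-a(u,\rho_rv)=Q_r(U,V)\to0\qquad\text{as }r\to\infty .
\]
Therefore $Pu=0$, and $u$ is a tempered solution of \eqref{S}. If $u$ were
trapped, we would have $u=Pu=0$ in $K$, which is impossible for a non-zero
harmonic function. So the wave of $u$ is not zero, and a real multiple
$u^\flat$ of $u$ has a wave of the required form.

$4^\circ$. \emph{The value of $s$.} The transform of the expression in
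parentheses in \eqref{Z} is $e^{i\tau t}+se^{-i\tau t}$. Hence
$Z=2e^{i\Theta/2}u^\flat$ satisfies \eqref{Z} with $s=e^{i\Theta}$. To prove
uniqueness, let $v$ be any tempered solution and $\Psi$ its wave. By
\eqref{Green} and \eqref{est},
\[
0=Q_r(U^\flat,V)\to|\omega|\big((\Psi^\flat)'\Psi-\Psi^\flat\Psi'\big)
\qquad\text{as }r\to\infty,
\]
so $\Psi$ is a multiple of $\Psi^\flat$. Applying this to the real and imaginary
parts of any solution satisfying \eqref{Z}, we see that
$e^{i\tau t}+se^{-i\tau t}$ is a complex multiple of $\Psi^\flat$. This means
that $s=e^{i\Theta}$.
\end{proof}

\section{Spectrum in the blunted domain.}\label{sec4}
\subsection{The test function.}

Let $\eps=e^{-T}$, $T\ge t_0+2$, and let $u$ be a tempered solution whose wave
satisfies $\Psi(T)=0$. We define $u^\eps$ to be $u$ outside the cusp, zero in
$\Pi^\eps$, and in between we set
\begin{equation}\label{test}
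U^\eps=U-(1-\rho_{T-1})(U-\Psi),\qquad t_0<t<T .
\end{equation}
Then $U^\eps(\cdot,T)=\Psi(T)=0$, so that $u^\eps\in\cH^\eps$.

\begin{lemma}\label{near}
If $u^\eps\neq0$ and the ratio $\|U-\Psi\|_{T-1}/\|u^\eps;\cH\|$ is smaller than
a certain constant $c$, then
\[
\operatorname{dist}(\lambda,\sigma^\eps)\le
C\,\frac{\|U-\Psi\|_{T-1}}{\|u^\eps;\cH\|}.
\]
\end{lemma}

\begin{proof}
For $v\in\cH^\eps$ we have $a(u,v)=0$, and hence
\[
|a(u^\eps,v)|=\Big|\int_{T-1}^Ta_t\big((1-\rho_{T-1})(U-\Psi),V\big)\,dt\Big|
\le C_1\|U-\Psi\|_{T-1}\|v;\cH\| .
\]
The form $a$ is represented in $\cH^\eps$ by the self-adjoint operator
$B=I-(1+\lambda)\cS^\eps$, where $\cS^\eps$ is the compact operator of the form
$(u,v)_{\partial\Omega}$. The spectrum of $B$ consists of the point $1$ and the
numbers $(\lambda_m^\eps-\lambda)/(1+\lambda_m^\eps)$. We have just shown that
$\|Bu^\eps;\cH\|\le\gamma\|u^\eps;\cH\|$ with
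$\gamma=C_1\|U-\Psi\|_{T-1}/\|u^\eps;\cH\|$. By the spectral theorem, this
spectrum meets $[-\gamma,\gamma]$. If $\gamma\le1/2$, we obtain
$|\lambda_m^\eps-\lambda|\le\gamma(1+\lambda_m^\eps)$ for some $m$, and thus
$|\lambda_m^\eps-\lambda|\le2\gamma(1+\lambda)$.
\end{proof}

\subsection{Blinking eigenvalues.}

\begin{theorem}\label{blink}
Let $\lambda>\lambda_\dagger$, let $e^{i\Theta}$ be the scattering coefficient,
and let $\eps_k$ be given by \eqref{phase}. For every $k$ with $\eps_k<d$, the
problem \eqref{SD} in $\Omega^{\eps_k}$ has an eigenvalue
$\lambda_{m_k}^{\eps_k}$ such that
\[
|\lambda_{m_k}^{\eps_k}-\lambda|\le C\,\eps_k|\ln\eps_k|^{-1/2},
\]
where $C$ is independent of $k$.
\end{theorem}

\begin{proof}
It suffices to consider large $k$. Take $u=u^\flat$ and $\eps=\eps_k=e^{-T}$.
The condition \eqref{phase} says precisely that $\Psi^\flat(T)=0$. By
\eqref{est},
\[
\|U^\flat-\Psi^\flat\|_{T-1}\le C\eps .
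\]
By \eqref{est} and \eqref{wave}, $\|U^\flat\|_r\ge c$ for all large $r$. Since
$U^\eps=U^\flat$ for $t<T-1$, summation over unit intervals gives
\begin{equation}\label{big}
\|u^\eps;\cH\|^2\ge cT=c|\ln\eps| .
\end{equation}
Now Lemma \ref{near} applies.
\end{proof}

\subsection{Stable eigenvalues.}

\begin{theorem}\label{stable}
If there is a non-zero trapped mode at $\lambda>\lambda_\dagger$, then
$\operatorname{dist}(\lambda,\sigma^\eps)\le C_\beta\eps^\beta$ for every
$\beta>0$ and all small $\eps$.
\end{theorem}

\begin{proof}
The wave of the trapped mode $u$ is zero, so \eqref{test} is available for every
$T$, and \eqref{est} gives $M_r\le Ce^{-r}M_{r-1}$. Iterating this inequality,
we get $M_r\le C_\beta e^{-\beta r}$ for every $\beta>0$. Thus
$\|U\|_{T-1}\le C_\beta\eps^\beta$. Since $u^\eps=u$ in $\Omega^{e\eps}$, we
also have $\|u^\eps;\cH\|\ge c$ for small $\eps$, and Lemma \ref{near} applies.
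\end{proof}

\section{Concluding remarks.}\label{sec5}
\subsection{Singular Weyl sequence.}

As in \cite[Sect.\,5.1]{NT18}, the test functions of Theorem \ref{blink} show
that $(1+\lambda)^{-1}$ belongs to the essential spectrum of the operator $\cS$
generated in $\cH$ by the form $(u,v)_{\partial\Omega}$. Indeed, for
$\eps=\eps_k=e^{-T}$ the function $u^\eps-\rho_{T-1}u^\flat$ has the transform
$(1-\rho_{T-1})\Psi^\flat$ on $(T-1,T)$ and vanishes elsewhere, so it is bounded
in $\cH$ uniformly in $k$. For $v\in\cH$, formula \eqref{Green} gives
$a(\rho_{T-1}u^\flat,v)=Q_{T-1}(U^\flat,V)$. Hence
$|a(u^\eps,v)|\le C\|v;\cH\|$, that is,
\[
\|u^\eps-(1+\lambda)\cS u^\eps;\cH\|\le C .
\]
By \eqref{big}, the normalized functions $u^\eps/\|u^\eps;\cH\|$ have
discrepancies $O(|\ln\eps|^{-1/2})$. They tend to zero in the energy norm on
every fixed $\Omega^\delta$, and therefore weakly in $\cH$. Thus they form a
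singular sequence.

\subsection{Comparison with the boundary layer construction.}

In the expansion of $Z$ in \cite[(3.8)]{NT18}, the correction terms have
transforms of the form $e^{-(2\pm i\tau)t}W_\pm(\eta)$ with
$W_\pm\in H^1(\omega)$, and the remainder has finite energy with the weight
$|x|^{-2}$. All of these have the norm $\|\cdot\|_r=O(e^{-r})$. Up to a constant
factor, that solution therefore satisfies \eqref{Z}, and the phase $\Theta$ of
\cite{NT18} is the one of Theorem \ref{scat}.

This also explains why no boundary layer is needed. The remainder is cut off in
\cite{NT18} at the cost $O(\eps)$, and cutting off the correction terms along
with it costs no more. If one takes that expansion for granted, Lemma \ref{near}
and the proof of Theorem \ref{blink} are the whole argument. Section \ref{sec3}
makes the expansion unnecessary as well.

\begin{thebibliography}{99}

\bibitem{CL} E.\,A. Coddington, N. Levinson, Theory of ordinary differential
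equations. McGraw-Hill, New York, 1955.

\bibitem{KP} H. Kova\v{r}\'{\i}k, K. Pankrashkin, Robin eigenvalues on domains
with peaks. arXiv:1803.09295.

\bibitem{MP} H. Matthiesen, R. Petrides, Free boundary minimal surfaces of any
topological type in Euclidean balls via shape optimization. arXiv:2004.06051.

\bibitem{N09} S.\,A. Nazarov, Asymptotics of the solution of the Steklov
spectral problem in a domain with a blunted peak. Math. Notes 86 (2009),
542--555.

\bibitem{N19} S.\,A. Nazarov, `Blinking' and `gliding' eigenfrequencies of
oscillations of elastic bodies with blunted cuspidal sharpenings. Sb. Math. 210
(2019), 1633--1662.

\bibitem{NPT} S.\,A. Nazarov, N. Popoff, J. Taskinen, Plummeting and blinking
eigenvalues of the Robin Laplacian in a cuspidal domain. arXiv:1809.10963.

\bibitem{NT08} S.\,A. Nazarov, J. Taskinen, On the spectrum of the Steklov
problem in a domain with a peak. Vestnik St. Petersburg Univ. Math. 41 (2008),
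45--52.

\bibitem{NT11} S.\,A. Nazarov, J. Taskinen, Radiation conditions at the top of a
rotational cusp in the theory of water-waves. ESAIM Math. Model. Numer. Anal. 45
(2011), 947--979.

\bibitem{NT18} S.\,A. Nazarov, J. Taskinen, ``Blinking eigenvalues'' of the
Steklov problem generate the continuous spectrum in a cuspidal domain.
arXiv:1807.00514.

\bibitem{PSV} K. Pankrashkin, F. Sk, M. Vogel, Laplacian eigenvalues for large
negative Robin parameters on domains with outward peaks. arXiv:2504.04996.

\bibitem{VL} M.\,I. Vishik, L.\,A. Lyusternik, Regular degeneration and boundary
layer for linear differential equations with small parameter. Uspekhi Mat. Nauk
12 (1957), no.\,5, 3--122.

\end{thebibliography}

\end{document}
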